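# Completing a square: global regularity of planar liquid crystal flow in a hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Li and Zhang proved global well-posedness of the two-dimensional nematic liquid crystal flow for finite-energy data whose director satisfies $d_3\ge\varepsilon>0$. Their key step is a rigidity theorem, proved by frequency localization and concentration-compactness. We replace it by the explicit inequality
$$\int|\nabla d|^4\le 4\int \frac{\big|\Delta d+|\nabla d|^2d\big|^2}{d_3^2},$$
which follows from expanding one square and integrating by parts. This gives a short proof of the full theorem. It also makes the rigidity constant independent of the energy and of optimal order in $\varepsilon$.

## 1. Introduction

Consider, on $\mathbb R^2$, the system
$$
\begin{aligned}
u_t+u\cdot\nabla u+\nabla p&=\Delta u-\operatorname{div}(\nabla d\odot\nabla d), & \operatorname{div}u&=0,\\
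d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d, & |d|&=1.
\end{aligned}\tag{1}
$$
Here $u$ takes values in $\mathbb R^2$, $d$ takes values in $\mathbb S^2\subset\mathbb R^3$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. We write $e_3=(0,0,1)$, $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^2)$, and
$$\tau=\Delta d+|\nabla d|^2d$$
for the tension field.

A *solution* on $[0,T)$ is a distributional solution of (1) such that
$$(u,d-e_3)\in C([0,T'];L^2\times H^1)\cap L^2(0,T';H^1\times H^2)\quad\text{for all }T'<T.$$
It is *smooth* if also $(u,d-e_3)\in C^\infty((0,T);H^k)$ for every $k$.

The following is the main theorem of Lei, Li and Zhang [10, Theorem 1.1], with explicit bounds in place of their assertion that the three integrals are finite. The last sentence is [10, Theorem 1.7].

**Theorem 1.** *Let $u_0\in L^2$ be divergence free, and let $d_0:\mathbb R^2\to\mathbb S^2$ satisfy $d_0-e_3\in H^1$ and $d_0\cdot e_3\ge\varepsilon>0$. Put $E_0=\|u_0\|_2^2+\|\nabla d_0\|_2^2$. Then (1) has a unique solution on $[0,\infty)$ with data $(u_0,d_0)$. It is smooth and satisfies*
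$$
\int_0^\infty\|\nabla d\|_4^4\,dt\le\frac{2E_0}{\varepsilon^2},\qquad
\int_0^\infty\|\Delta d\|_2^2\,dt\le\Big(\frac12+\frac2{\varepsilon^2}\Big)E_0,\tag{2}
$$
$$
\int_0^\infty\|\nabla d\|_2^2\,dt\le\frac{\|d_0-e_3\|_2^2}{2\varepsilon}.\tag{3}
$$
*The same holds for the harmonic map heat flow $d_t=\tau$, with $E_0=\|\nabla d_0\|_2^2$.*

### Previous proofs

The difficulty is that the energy law controls only the difference $\|\tau\|_2^2=\|\Delta d\|_2^2-\|\nabla d\|_4^4$. To continue a solution one needs the two terms separately.

- Ding and Lin [2] proved global existence for the harmonic map heat flow under a convexity assumption on the target.
- Lin, Lin and Wang [11] proved global regularity for (1) in bounded domains when $d_0\cdot e_3\ge0$. Huang, Lin and Wang [6] treat the whole plane. This method uses small-energy regularity and a blow-up analysis to extract a nonconstant harmonic map from a singularity. The hemisphere condition then excludes that map.
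- Lei, Li and Zhang [10] gave the simplest earlier proof that I know. They show that $d_3\ge\varepsilon$ and $\|\nabla d\|_2\le C_0$ imply $\|\nabla d\|_4^4\le(1-\delta_0)\|\Delta d\|_2^2$ for some unspecified $\delta_0(\varepsilon,C_0)>0$. They argue by contradiction, using Littlewood–Paley projections, concentration-compactness and the Liouville theorem for superharmonic functions.

Direct estimates are known in two easier cases. For circle-valued maps one can pass to the angle function. For maps into a sufficiently small cap one can absorb the quartic term by interpolation. See [9, Section 2] for both, and [7] for the second. Neither argument covers $\mathbb S^2$-valued maps with arbitrary $\varepsilon>0$.

### What is new

The new ingredient is the following inequality and its direct proof.

**Theorem 2.** *Let $d:\mathbb R^2\to\mathbb S^2$ satisfy $\nabla d\in H^1$ and $d_3\ge\varepsilon>0$. Then*
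$$\int|\nabla d|^4\le4\int\frac{|\tau|^2}{d_3^2}.\tag{4}$$
*Consequently, with $\delta_0=\varepsilon^2/(4+\varepsilon^2)$,*
$$\|\nabla d\|_4^4\le(1-\delta_0)\|\Delta d\|_2^2,\qquad \|\tau\|_2^2\ge\frac{\delta_0}2\big(\|\Delta d\|_2^2+\|\nabla d\|_4^4\big).\tag{5}$$

This contains the rigidity theorem [10, Theorem 1.5] and removes the dependence of $\delta_0$ on the energy. The calculation in Section 2 replaces all of [10, Section 2]. It uses no compactness, frequency decomposition, small-energy regularity or Liouville theorem. In addition, an exact identity replaces the interpolation and Gronwall argument used in [10] for the integral in (3).

The only other input is the standard local theory, which makes no use of the hemisphere condition. It is quoted without proof in [10]. We prove it in the appendix so that the paper is self-contained.

The square we expand comes from the classical ground-state substitution (see, for example, [3]), applied to $\nabla d$ with the positive function $d_3$. For exact harmonic maps, related ideas appear in Choi's weighted gradient estimate [1] and in Schoen and Uhlenbeck's combination of stability with the Bochner formula [13]. Here we keep the tension field in the calculation.

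## 2. Proof of Theorem 2

Put $q=|\nabla d|^2$. Differentiating $|d|^2=1$ gives $d\cdot\partial_jd=0$ and $d\cdot\Delta d=-q$. Hence
$$\tau\cdot d=0,\qquad|\Delta d|^2=|\tau|^2+q^2.\tag{6}$$
Define
$$b=\frac{\nabla d_3}{d_3},\qquad A_{ij}=\partial_i\partial_jd-b_i\,\partial_jd\in\mathbb R^3.$$
Since $d\cdot(A_{11}+A_{22})=-q$, we have pointwise
$$\tfrac12q^2\le\sum_{i,j}|A_{ij}|^2=|\nabla^2d|^2-b\cdot\nabla q+|b|^2q.$$
Integrate, using $\int|\nabla^2d|^2=\int|\Delta d|^2$ and
$$\operatorname{div}b+|b|^2=\frac{\Delta d_3}{d_3}=\frac{\tau_3}{d_3}-q.$$
By (6), the terms $q^2$ on the right cancel:
$$\frac12\int q^2\le\int\Big(|\Delta d|^2+(\operatorname{div}b+|b|^2)\,q\Big)=\int\Big(|\tau|^2+\frac{\tau_3}{d_3}\,q\Big).\tag{7}$$
The integration by parts is valid because $\nabla d\in H^1\subset L^3\cap L^4$ and $d_3\ge\varepsilon$ give $qb\in W^{1,1}(\mathbb R^2)$.

Since $\tau\cdot d=0$, we have $\tau_3=\tau\cdot(e_3-d_3d)$, and so $\tau_3^2\le(1-d_3^2)|\tau|^2$. Therefore
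$$|\tau|^2+\frac{\tau_3}{d_3}\,q\le|\tau|^2+\frac{\tau_3^2}{d_3^2}+\frac{q^2}4\le\frac{|\tau|^2}{d_3^2}+\frac{q^2}4.$$
Inserting this in (7) proves (4).

By (4) and (6), $\|\Delta d\|_2^2\ge(1+\varepsilon^2/4)\|\nabla d\|_4^4$, which is the first inequality in (5). Using (6) again gives $\|\tau\|_2^2\ge\delta_0\|\Delta d\|_2^2\ge\delta_0\|\nabla d\|_4^4$, which implies the second. ∎

## 3. Proof of Theorem 1

We use Ladyzhenskaya's inequality
$$\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2.\tag{8}$$
It shows that every solution has $u,\nabla d\in L^4_{t,x}$ on compact time intervals. We also use the following standard local theory; compare [5, 11, 12], and see the appendix for a proof.

**Proposition 3.** *Let $u_0\in L^2$ be divergence free, $d_0-e_3\in H^1$ and $|d_0|=1$. Any two solutions with these data agree on their common interval. There is a smooth solution on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then*
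$$\int_0^{T^*}\big(\|u\|_4^4+\|\nabla d\|_4^4\big)\,dt=\infty.$$

Let $(u,d)$ be this maximal solution. The computations below are made for $t>0$. Their integrated forms extend to $t=0$ by continuity.

**Step 1: the bound $d_3\ge\varepsilon$ persists.** This is the usual minimum principle. Let $\psi=(\varepsilon-d_3)_+$. Then $0\le\psi\le|d-e_3|$, $\psi(0)=0$ and $-d_3\psi\le\psi^2$. Test the equation for $d_3$ with $-\psi$ and use (8):
$$\frac12\frac{d}{dt}\|\psi\|_2^2+\|\nabla\psi\|_2^2\le\int|\nabla d|^2\psi^2\le\|\nabla\psi\|_2^2+C\|\nabla d\|_4^4\|\psi\|_2^2.\tag{9}$$
Gronwall's inequality gives $\psi=0$.

**Step 2: the solution is global.** Test the first equation of (1) with $u$ and the second with $-\tau$. The coupling terms cancel, because the $i$-th component of $\operatorname{div}(\nabla d\odot\nabla d)$ is $\partial_id\cdot\tau+\frac12\partial_i|\nabla d|^2$. We obtain the energy law
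$$\|u(t)\|_2^2+\|\nabla d(t)\|_2^2+2\int_0^t\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\,ds=E_0.$$
By (8), (4) and Step 1,
$$\int_0^{T^*}\|u\|_4^4\,dt\le CE_0^2,\qquad\int_0^{T^*}\|\nabla d\|_4^4\,dt\le\frac4{\varepsilon^2}\int_0^{T^*}\|\tau\|_2^2\,dt\le\frac{2E_0}{\varepsilon^2}.$$
Proposition 3 gives $T^*=\infty$. This proves the first bound in (2), and the second follows from (6) and the energy law.

**Step 3: proof of (3).** Test the equation for $d$ with $d-e_3$:
$$\frac12\frac{d}{dt}\|d-e_3\|_2^2=-\int|\nabla d|^2+\int|\nabla d|^2(1-d_3)=-\int d_3|\nabla d|^2.$$
Integrate in time and use $d_3\ge\varepsilon$.

For the harmonic map heat flow, delete $u$ and its equation throughout this section and the appendix. ∎

## 4. Two remarks

**The order $\varepsilon^2$ is optimal.** Let $0<\varepsilon<1$, and take a nonzero $\rho\in C_c^\infty(\mathbb R^2)$ with $0\le\rho\le\sqrt{1-\varepsilon^2}$. The maps
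$$d=\big(\rho\cos kx_1,\ \rho\sin kx_1,\ \sqrt{1-\rho^2}\,\big)$$
satisfy $d_3\ge\varepsilon$, and
$$\lim_{k\to\infty}\frac{\|\nabla d\|_4^4}{\|\Delta d\|_2^2}=\frac{\int\rho^4}{\int\rho^2}.$$
This quotient can be made arbitrarily close to $1-\varepsilon^2$. So the best energy-independent constant $\delta_0$ in the first inequality of (5) lies between $\varepsilon^2/(4+\varepsilon^2)$ and $\varepsilon^2$.

**The closed hemisphere.** The proof also covers the weaker hypothesis $d_0\cdot e_3\ge0$ of [6, 11]. Step 1 with $\varepsilon=0$ gives $d_3\ge0$, so $d_3$ is a supersolution of $\partial_t+u\cdot\nabla-\Delta$. Fix $t_0\in(0,T^*)$. Since $d_3(t_0,x)\to1$ as $|x|\to\infty$, the strong minimum principle gives $\inf_xd_3(t_0,x)>0$. Theorem 1, applied from time $t_0$, shows that the solution is global and that the integrals in (2) and (3) are finite.

## Appendix. Proof of Proposition 3

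The methods here are standard. Existence follows the scheme of Fujita and Kato [4]. Uniqueness is proved one derivative below the energy level, as in Li, Titi and Xin [8].

Put $w=d-e_3$, $z=(u,w)$ and $v=(u,\nabla d)$. Let $X^s=H^s\times H^{s+1}$, with divergence-free first component, and let $\mathbb P$ be the Leray projection. Apart from the constraint $|d|=1$, system (1) reads
$$z_t=\Delta z+N(z),\qquad N(z)=\big(-\mathbb P\operatorname{div}(u\otimes u+\nabla d\odot\nabla d),\ |\nabla d|^2d-u\cdot\nabla d\big).$$
If $|d|,|\tilde d|\le2$ and $M=\|z\|_{X^{1/2}}+\|\tilde z\|_{X^{1/2}}$, then Hölder's inequality and $H^{1/2}\subset L^4$ give
$$
\begin{aligned}
\|N(z)\|_{X^{-1}}&\le C\|v\|_4^2\le C\|z\|_{X^{1/2}}^2,\\
\|N(z)-N(\tilde z)\|_{X^{-1}}&\le CM\|z-\tilde z\|_{X^{1/2}}+CM^2\|w-\tilde w\|_\infty.
\end{aligned}\tag{10}
$$

We use two facts about the linear heat equation.

**(a)** For $0<t\le1$ and $a\ge0$, we have $\|e^{t\Delta}\|_{X^s\to X^{s+a}}\le C_at^{-a/2}$ and $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-1/2}$.

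**(b)** For $T<\infty$, data in $X^0$ and forcing in $L^2(0,T;X^{-1})$ give a unique solution in $C([0,T];X^0)\cap L^2(0,T;X^1)\subset L^4(0,T;X^{1/2})$. The corresponding norm bounds are uniform for $T\le1$.

**Existence.** For $T\le1$ set
$$[z]=\sup_{0<t\le T}t^{1/4}\|z(t)\|_{X^{1/2}}+\|z\|_{L^4(0,T;X^{1/2})},\qquad\|z\|_Y=[z]+\|w\|_{L^\infty_{t,x}}.$$
Let $\mathcal DF(t)=\int_0^te^{(t-s)\Delta}F(s)\,ds$. We have
$$\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds=Ct^{-1/4},\qquad\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi.$$
Hence (a) and (b) give
$$\|\mathcal DF\|_Y\le C\Big(\sup_{0<t\le T}t^{1/2}\|F(t)\|_{X^{-1}}+\|F\|_{L^2(0,T;X^{-1})}\Big).\tag{11}$$

For $0<\eta\le1$, consider the set $K=\{z:[z]\le2\eta,\ |d|\le2\}$, which is complete in the norm of $Y$. By (10) and (11), the map $\mathcal DN$ is bounded on $K$ by $C\eta^2$ and has Lipschitz constant at most $C\eta$. Also $|e^{t\Delta}d_0|\le1$. Fix $\eta$ small. Then $z\mapsto e^{t\Delta}z_0+\mathcal DN(z)$ is a contraction of $K$ whenever $[e^{t\Delta}z_0]\le\eta$.

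The quantity $[e^{t\Delta}z_0]$ is at most $C\|z_0\|_{X^0}$, and at most $CT^{1/4}\|z_0\|_{X^{1/2}}$ when $z_0\in X^{1/2}$. By density it tends to zero as $T\to0$, uniformly on compact subsets of $X^0$. We therefore obtain a fixed point, with an existence time that is uniform on compact sets of data. By (10) and (b), it lies in $C([0,T];X^0)\cap L^2(0,T;X^1)$.

**Smoothness.** For $s\ge\frac12$, multiplication is continuous from $H^s\times H^s$ and from $H^{s+1}\times H^{s-1/2}$ into $H^{s-1/2}$. Thus $N$ is a continuous polynomial map from $X^s$ to $X^{s-3/2}$. Apply Duhamel's formula from a positive time, using (a) with $a=7/4$. It shows that local boundedness of $z$ on $(0,T]$ in $X^s$ implies the same in $X^{s+1/4}$. By induction this holds for all $s$, and the equation then gives all time derivatives.

**The constraint.** The function $\phi=|d|^2-1=2w_3+|w|^2$ lies in $C([0,T];L^2)$ and vanishes at $t=0$. It satisfies
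$$\phi_t+u\cdot\nabla\phi-\Delta\phi=2|\nabla d|^2\phi.$$
Testing with $\phi$ and estimating as in (9) gives $\phi=0$.

**Uniqueness.** Let $z,\tilde z$ be solutions with the same data. Set
$$(U,W)=z-\tilde z,\qquad\xi=(1-\Delta)^{-1}U,\qquad m=|v|+|\tilde v|,$$
and let $\alpha=\|(U,W)\|_{X^{-1}}$ and $\beta=\|(U,W)\|_{X^0}$. By (8), $\|\nabla\xi\|_4^2+\|W\|_4^2\le C\alpha\beta$. Both solutions have time derivative in $L^2_tX^{-1}$, so we may test the difference of the equations with $(\xi,W)$:
$$
\begin{aligned}
\tfrac12(\alpha^2)'+\beta^2-\alpha^2
&\le C\int\Big(m\,(|U|+|\nabla W|)(|\nabla\xi|+|W|)+m^2|W|^2\Big)\\
&\le C\|m\|_4\,\alpha^{1/2}\beta^{3/2}+C\|m\|_4^2\,\alpha\beta\\
&\le\beta^2+C\|m\|_4^4\,\alpha^2.
\end{aligned}
$$
Since $m\in L^4_{t,x}$ on compact time intervals, Gronwall's inequality gives $\alpha=0$.

**Continuation.** By uniqueness there is a maximal smooth solution on some $[0,T^*)$. Suppose that $T^*<\infty$ and $v\in L^4((0,T^*)\times\mathbb R^2)$. Then $N(z)\in L^2(0,T^*;X^{-1})$ by (10), so $z\in C([0,T^*];X^0)$ by (b). Its trajectory is therefore compact in $X^0$, and the existence time from $z(t_0)$ is bounded below uniformly in $t_0<T^*$. Restarting close to $T^*$ extends the smooth solution past $T^*$, contrary to maximality. ∎

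## References

1. H. I. Choi, *On the Liouville theorem for harmonic maps*, Proc. Amer. Math. Soc. 85 (1982), 91–94.
2. W. Ding and F.-H. Lin, *A generalization of Eells–Sampson's theorem*, J. Partial Differential Equations 5 (1992), no. 4, 13–22.
3. D. Fischer-Colbrie and R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.
4. H. Fujita and T. Kato, *On the Navier–Stokes initial value problem I*, Arch. Rational Mech. Anal. 16 (1964), 269–315.
5. M.-C. Hong, *Global existence of solutions of the simplified Ericksen–Leslie system in dimension two*, Calc. Var. Partial Differential Equations 40 (2011), 15–36.
6. J. Huang, F.-H. Lin and C. Wang, *Regularity and existence of global solutions to the Ericksen–Leslie system in $\mathbb R^2$*, Comm. Math. Phys. 331 (2014), 805–850; arXiv:1305.5988.
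7. F. Jiang, S. Jiang and D. Wang, *On multi-dimensional compressible flows of nematic liquid crystals with large initial energy in a bounded domain*, J. Funct. Anal. 265 (2013), 3369–3397.
8. J. Li, E. S. Titi and Z. Xin, *On the uniqueness of weak solutions to the Ericksen–Leslie liquid crystal model in $\mathbb R^2$*, Math. Models Methods Appl. Sci. 26 (2016), 803–822; arXiv:1410.1119.
9. Q. Liu, Q. Ma and F. Xu, *Global existence of solutions to the 2D compressible nematic liquid crystal flows with large initial data and vacuum*, arXiv:2611.07725 (2026).
10. Z. Lei, D. Li and X. Zhang, *Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions*, Proc. Amer. Math. Soc. 142 (2014), 3801–3810. Theorem numbers refer to arXiv:1205.1269.
11. F.-H. Lin, J. Lin and C. Wang, *Liquid crystal flows in two dimensions*, Arch. Ration. Mech. Anal. 197 (2010), 297–336.
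12. F.-H. Lin and C. Wang, *On the uniqueness of heat flow of harmonic maps and hydrodynamic flow of nematic liquid crystals*, Chin. Ann. Math. Ser. B 31 (2010), 921–938.
13. R. Schoen and K. Uhlenbeck, *Regularity of minimizing harmonic maps into the sphere*, Invent. Math. 78 (1984), 89–100.
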